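# Coding of current-carrying stationary states of a Bose–Einstein condensate in a one-dimensional quasiperiodic lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the symbolic description of stationary states of a repulsive condensate in a quasiperiodic lattice from real to complex wavefunctions. The only hypothesis is that the real states are nondegenerate. Every state with a small current $J$ then has nearly the density of a real state $u$. Conversely, $u$ carries the current $J$, in exactly one way, when $|J|R(u)<1$, where $R(u)$ is an explicit resistance. This threshold is sharp up to a relative error $|J|^{1/2}$. For deep bichromatic lattices we prove the hypothesis analytically. Outside narrow windows in $\log|J|$, all states with current $J$ are then coded by the three-symbol sequences that avoid $m$ consecutive zeros, where $m$ is determined by $J$ and a Lyapunov exponent.

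> A real stationary state of a condensate in a lattice can often be specified by saying which wells are occupied and with which sign. Such a list omits all states in which the atoms flow. A flow must tunnel through each stretch of empty wells, and a long stretch transmits little. We show that this is the only obstruction. The flowing states have the same codes as the real ones, except that the current forbids long runs of empty wells.

## I. INTRODUCTION

A cigar-shaped condensate with repulsive interactions obeys the Gross–Pitaevskii equation $i\Psi_t=-\Psi_{xx}+V\Psi+G|\Psi|^2\Psi$ with $G(x)>0$. Substituting $\Psi=e^{-i\mu t}v(x)$ and writing $U=V-\mu$ gives
$$v''=(U(x)+G(x)|v|^2)v. \tag{1}$$
The current $J=\operatorname{Im}\bar vv'$ does not depend on $x$. It vanishes exactly when $v$ is real up to a constant phase. Our main example is the bichromatic lattice
$$U=-\mu-A_1\cos2x-A_2\cos(2\theta x+\delta),\qquad G=1-A_3\cos(2\theta x+\delta),\quad |A_3|<1. \tag{2}$$

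Alfimov and Avramenko [1] coded the real solutions of Eq. (1) for periodic potentials. Alfimov, Fedotov, Murenkov and Zezyulin [2] extended this to two incommensurate frequencies. They proved that two geometric hypotheses on the Poincaré map give a homeomorphism between real solutions and bi-infinite sequences. They checked these hypotheses numerically for Eq. (2) with $\mu=1$, $A_1=3$, $A_2=2$, $A_3=0$ and $\theta$ the golden ratio. They left non-real solutions as an open problem.

Real multibump states are also obtained by shadowing and anti-integrable arguments [3,4]. Recent results include multipulses in periodic media [5] and three-symbol descriptions of bistable lattice equations [6]. Cretegny and Aubry [7] constructed flux-carrying states of discrete lattices by twisting the phases of multibreathers. We know of no earlier classification of the solutions of Eq. (1) with $J\ne0$ in a lattice. The difficulty is that $J\to0$ is a singular limit. However small $J$ is, the states with long empty stretches disappear.

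We improve the result of Ref. [2], for the repulsive cubic equation, in two ways.

1. Theorem 1 describes the complex states with small current at any lattice depth and for any number of frequencies. Its single hypothesis follows from the conditions checked in Ref. [2].
2. Theorem 2 needs no numerical input. For deep lattices it codes all real states, and all complex states whose current lies outside narrow windows.

Section II contains the definitions. Section III proves Theorem 1, and Sec. IV relates its hypothesis to Ref. [2]. Section V treats the deep lattice. Sections VI and VII give an interpretation and a summary.

## II. THE BASIC EQUATION AND DEFINITIONS

### A. Families of equations

**Definition 1.** A set $\mathcal K$ of pairs $(U,G)$ of real continuous functions on $\mathbb R$ is *admissible* if:

- it is invariant under translations;
- for some $M\ge1$, all its members satisfy $U\ge-M$ and $1/M\le G\le M$;
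- the members with $U(0)\le1$ form a compact set for locally uniform convergence.

The translates of a quasiperiodic pair with $\inf G>0$, taken with all phases, form an admissible family. We allow unbounded $U$ so that one family can contain lattices of all large depths. Let $d(x)$ be the distance from $x$ to $\{U\le1\}$. By compactness, $U$ is bounded on $\{d\le r\}$ for each $r$, uniformly in $\mathcal K$.

### B. Regular solutions

A *state* is a solution of Eq. (1) that is regular, that is, defined on all of $\mathbb R$. We write $\|\cdot\|$ for the supremum norm. For a measure $F$ we put $\|F\|_*=\sup_x|F|([x,x+1])$.

Suppose $w$ is bounded and $-w''+Qw=F$ on an interval where $Q\ge k^2$, $k>0$. The maximum principle gives
$$|w(x)|\le\frac1{2k}\int e^{-k|x-s|}\,d|F|(s)+\sum_e|w(e)|e^{-k|x-e|}, \tag{3}$$
where $e$ runs over the finite endpoints.

**Lemma 1.** Every state satisfies $|v|\le M$ and $|v(x)|\le2Me^{-d(x)}$.

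**Proof.** The density $n=|v|^2$ obeys $n''\ge2n(n/M-M)$. Suppose $n>M^2$ at some point. In a direction in which $n$ does not decrease we then have $n''\ge cn^2$, so $n$ blows up. The second bound follows from (3) on the components of $\{U>1\}$. $\square$

For real solutions the first bound is known [1]. Spaces of states carry the topology of locally uniform convergence. By Lemma 1 they are compact.

### C. Passages and resistance

Take an interval $[a,b]$, nonzero real numbers $y_a,y_b$, and a real function $n$. Let $p,q$ solve $w''=(U+Gn)w$ with
$$p(a)=q(b)=0,\quad p'(a)=1/y_a,\quad q'(b)=1/y_b,\qquad\text{and put } I=p(b)/y_b. \tag{4}$$
If $n=|v|^2$ for a state $v$ with current $J$, then $\operatorname{Im}\overline{v(a)}v(x)=Jy_ap(x)$, because both sides have the same Cauchy data at $a$. Hence
$$\operatorname{Im}\overline{v(a)}v(b)=Jy_ay_bI. \tag{5}$$

Fix a small number $\sigma>0$.

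**Definition 2.** A *passage* of a state $v$ is an interval $[a,b]$ such that $|v(a)|,|v(b)|\ge\sigma/2$, and either $b-a\le1$ or $|v|\le2\sigma$ on $[a,b]$.

**Definition 3.** For a real state $u$, let $I_u(a,b)$ be the number $I$ for the triple $(y_a,y_b,n)=(u(a),u(b),u^2)$. The *resistance* $R(u)$ is the supremum of $|I_u(a,b)|$ over all passages of $u$. If $u$ tends to zero at $+\infty$ or at $-\infty$, we put $R(u)=\infty$.

If $u$ has no zeros on $[a,b]$, then $I_u=\int_a^bu^{-2}dx$. This is the integral in Leggett's bound on the superfluid fraction [8].

**Definition 4.** A state $v$ with current $J\neq0$ *follows* a real state $u$ if
$$\big\||v|^2-u^2\big\|\le|J|^{3/4}, \tag{6}$$
and $u(a)u(b)\operatorname{Re}\overline{v(a)}v(b)>0$ for every passage $[a,b]$ of $u$.

**Definition 5.** Suppose $\{|v|\ge\sigma\}$ is unbounded in both directions. The *marking* of $v$ is the increasing sequence $(x_j)$ of first and last points of the nonempty sets $[k,k+1]\cap\{|v|\ge\sigma\}$, $k\in\mathbb Z$.

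A unit interval contains at most six marked points. Each *gap* $[x_j,x_{j+1}]$ has length at most 1 or satisfies $|v|\le\sigma$, so it is a passage of $v$.

## III. SYMBOLIC DYNAMICS WITH A CURRENT

**Hypothesis 1.** For every $(U,G)\in\mathcal K$ and every real state $u$, including $u=0$, the equation $w''=(U+3Gu^2)w$ has no nonzero bounded solution.

**Theorem 1.** Let an admissible family satisfy Hypothesis 1. For each sufficiently small $\sigma$ there are $J_0,C>0$ such that the following holds for every equation of the family. Let $0<|J|\le J_0$ and $\eta=|J|^{1/2}$.

(i) Let $u$ be a real state. If $|J|R(u)\le1-\eta$, then exactly one state with current $J$, up to a constant phase, follows $u$. If $|J|R(u)>1+\eta$, then no state with current $J$ satisfies (6).

(ii) For every state $v$ with current $J$ there is a real state $u$ with $\||v|^2-u^2\|\le C|J|$ and $|J|R(u)\le1+\eta$. If $|J|R(u)\le1-\eta$, then $v$ follows $u$. The state $v$ follows at most one pair $\pm u$.

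(iii) Call $J$ *noncritical* if no real state has $\big||J|R(u)-1\big|\le\eta$. For such $J$, the states with current $J$ modulo phase are homeomorphic to the real states with $|J|R(u)<1$ modulo sign.

**Remark.** Any coding of the real states thus becomes a coding of the complex states, with the single selection rule $|J|R<1$.

Below, the positive constants $C,c,\kappa$ may change from line to line. They depend only on $\mathcal K$ and, from Sec. III B on, on $\sigma$.

### A. Shadowing

The first lemma is a version of standard arguments [3,9]. We prove it because we need constants that are uniform in $\mathcal K$. Put
$$\mathcal E(y)=-y''+Uy+Gy^3,\qquad L_y=-\partial_x^2+U+3Gy^2.$$

**Lemma 2.** There are $\epsilon_*,\varrho>0$ with the following properties. Let $y$ be real and continuous, with $\|y\|\le2M$ and $\|\mathcal E(y)\|_*\le\epsilon_*$.

(a) $L_y$ has no nonzero bounded null solution. Its Green function is bounded by $Ce^{-\kappa|x-x'|}$.

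(b) There is a real state $u$ with $\|u-y\|\le C\|\mathcal E(y)\|_*$. Two real states at distance at most $\varrho$ coincide.

**Proof.** We claim that for small $\epsilon_*,\kappa$,
$$\|\omega w\|\le C\|\omega L_yw\|_* \tag{7}$$
for all bounded $w$ and all bounded positive weights with $|(\log\omega)'|\le\kappa$.

Otherwise there are sequences with $\epsilon_*,\kappa\to0$, $\|\omega w\|=1$ and $\|\omega L_yw\|_*\to0$. By (3), $\omega|w|\ge1/3$ at some point where $U\le1$. Translate this point to the origin and normalize $\omega(0)=1$. Along a subsequence the coefficients, $y$ and $w$ converge locally uniformly, and $\omega\to1$. The limit of $y$ is a real state, and the limit of $w$ contradicts Hypothesis 1. This proves (7).

For small nonreal $\zeta$, the function $(L_y-\zeta)^{-1}\delta_{x'}$ lies in $H^1$ and is therefore bounded. Apply (7) to it with $\omega=\min(e^{\kappa|x-x'|},N)$ and absorb the term containing $\zeta$. Letting $N\to\infty$ and $\zeta\to0$ gives (a).

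The function $u=y+w$ is a state if and only if
$$w=-L_y^{-1}\big[\mathcal E(y)+G(3yw^2+w^3)\big].$$
By (a), the right side is a contraction on a small ball of fixed radius. This gives (b). $\square$

Take $y=0$ in (a). By the Neumann series, $-\partial_x^2+U+h$ has a Green function $\Gamma$ bounded by $Ce^{-\kappa|x-x'|}$ whenever $\|h\|$ is small. It depends holomorphically on complex $h$. We choose $\sigma$ so that $\|h\|\le4M\sigma^2$ is small enough.

For real $h$ and $x\le x'$ we have $\Gamma(x,x')=\psi_-(x)\psi_+(x')$. Here $\psi_\pm$ decays at $\pm\infty$, is unbounded at $\mp\infty$, and $\psi_+\psi_-'-\psi_+'\psi_-=1$. Consequently, a state with $|v|\le\sigma$ on a half-line is a multiple of $\psi_+$ or $\psi_-$ there, so it decays and has $J=0$. Thus every state with $J\ne0$ has a marking, and so does every real state with $R<\infty$.

### B. Estimates on a passage

Write $\Psi_\pm=(\psi_\pm,\psi_\pm')$ and
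$$S_h(a,b)=\log\frac{|\Psi_+(a)|}{|\Psi_+(b)|}.$$
Suppose $d(a)$ and $d(b)$ are bounded. By Lemma 1, this holds for every passage. Then $U$ is bounded near $a$ and $b$, so $|\Psi_\pm|$ at these points is controlled by $\sup|\psi_\pm|$ over an adjacent unit interval. The bound on $\Gamma$ gives
$$\begin{gathered}|\Psi_-(a)||\psi_+(x)|\le Ce^{-\kappa(x-a)}\ \ (x\ge a),\qquad |\Psi_+(b)||\psi_-(x)|\le Ce^{-\kappa(b-x)}\ \ (x\le b),\\ |\Psi_-(a)||\Psi_+(b)|\le Ce^{-\kappa(b-a)},\qquad 1\le|\Psi_-||\Psi_+|\le C\ \text{ at } a \text{ and } b.\end{gathered} \tag{8}$$

**Lemma 3.** There are $L_0>1$ and $\epsilon_1>0$ with the following properties. Let $[a,b]$ be a passage of a state $v$. Let $y$ be a real solution of $y''=(U+G|v|^2)y$ on it, with $|y|\le2M$ and with $|y|=|v|$ at $a$ and $b$. Let $(y_a,y_b,n)$ range over the ball of radius $\epsilon_1$ about $(y(a),y(b),|v|^2)$, in the supremum norm.

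(a) If $b-a\le L_0$, then $I$ and $pq$ are bounded by $C$ and are $C$-Lipschitz on this ball.

(b) If $b-a>L_0$, the Dirichlet Green function $D$ of $-\partial_x^2+U+Gn$ on $[a,b]$ exists. It is bounded by $Ce^{-\kappa|x-x'|}$ and is $C$-Lipschitz on the ball. The function $\log|I|$ is $C(b-a)$-Lipschitz, and
$$pq=-I\,D(x,x),\qquad |I|\ge ce^{\kappa(b-a)}. \tag{9}$$

(c) In case (b), at the center of the ball, every solution of $w''=(U+Gn)w$ satisfies
$$|w(x)|\le C|w(a)|e^{-\kappa(x-a)}+C|w(b)|e^{-\kappa(b-x)}.$$
Moreover, $\log|I|=S_h(a,b)+O(1)$ with $h=G|v|^2\mathbf 1_{[a,b]}$.

**Proof.** Part (a) follows from Gronwall's inequality.

For a long passage, start at the center of the ball and take $h$ as in (c). Write $y=A\psi_++B\psi_-$. The derivatives $y'(a),y'(b)$ are bounded, so taking Wronskians gives $|A|\le C|\Psi_-(a)|$ and $|B|\le C|\Psi_+(b)|$. By (8), $|B\psi_-(a)|\le\sigma/4$ if $L_0$ is large. Hence $|A\psi_+(a)|\ge\sigma/4$. The same argument applies at $b$, and so
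$$|\psi_+(a)||\Psi_-(a)|\ge c,\qquad|\psi_-(b)||\Psi_+(b)|\ge c.$$

By (8), $\psi_+/\psi_+(a)$ and $\psi_-/\psi_-(b)$ decay exponentially away from $a$ and $b$, respectively. For large $L_0$, bounded combinations of them give solutions $f,g$ with boundary values $(1,0)$ and $(0,1)$ and the same decay. This proves the first claim of (c). It also bounds
$$D(x,x')=\Gamma(x,x')-\Gamma(a,x')f(x)-\Gamma(b,x')g(x).$$
Next,
$$y_ay_bI=\psi_+(a)\psi_-(b)-\psi_-(a)\psi_+(b).$$
The second term is exponentially small. The first is comparable in modulus to $|\Psi_+(a)|/|\Psi_+(b)|$, which is at least $ce^{\kappa(b-a)}$. This proves (c), and the lower bound in (9) at the center.

The Neumann series extends the bound on $D$ to the ball and gives its Lipschitz dependence. The identity in (9) is the usual formula for $D$ in terms of $p$ and $q$. Variation of constants shows that the derivative of $\log|y_ay_bI|$ in a direction $\dot n$ is $\int_a^bD(x,x)G\dot n\,dx$. This gives the Lipschitz bound. For small $\epsilon_1$ it also extends the lower bound on $|I|$ to the ball, with a smaller $\kappa$. $\square$

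### C. Proof of Theorem 1

Throughout, $J_0$ is taken sufficiently small.

*Step 1: an equivalent real system.* Fix a marking $(x_j)$. For real continuous functions $y,n$ with $y(x_j)\ne0$, define $p_j,q_j,I_j$ by (4) on the $j$th gap, using the endpoint values of $y$. If $|JI_j|\le1$, put
$$\varphi_j=\arcsin(JI_j),\qquad t_j=\tan(\varphi_j/2),\qquad\lambda_j=\frac{J(t_{j-1}+t_j)}{y(x_j)}.$$
Consider the system
$$n=y^2+r,\qquad r=J^2(1+t_j^2)p_jq_j\ \text{ on the } j\text{th gap}, \tag{10}$$
$$-y''+(U+Gn)y=-\sum_j\lambda_j\delta_{x_j}. \tag{11}$$

Suppose $(y,n)$ solves it. On each gap, $p_j$ and $q_j$ both have Wronskian 1 with $y$, and therefore $p_j-q_j=I_jy$. Choose phases with $\phi_{j+1}=\phi_j+\varphi_j$ and set
$$v=e^{i\phi_j}\big(y+J(i-t_j)p_j\big)=e^{i\phi_{j+1}}\big(y+J(i+t_j)q_j\big). \tag{12}$$
The two expressions agree because $1+(i-t_j)\sin\varphi_j=e^{i\varphi_j}=(i-t_j)/(i+t_j)$. Since $2t_j=(1+t_j^2)JI_j$, we find
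$$|v|^2=y^2+J^2(1+t_j^2)p_j(p_j-I_jy)=n.$$
The function $v$ is continuous. The one-sided values of $\bar vv'$ at $x_j$ are
$$y(x_j)y'(x_j+)+J(i-t_j)\quad\text{and}\quad y(x_j)y'(x_j-)+J(i+t_{j-1}).$$
Their equality is exactly the jump condition in (11). So $v$ is a state with current $J$.

Conversely, let $v$ be a state with current $J$ that does not vanish at the marked points. Choose $y(x_j)=\pm|v(x_j)|$ so that
$$y(x_j)y(x_{j+1})\operatorname{Re}\overline{v(x_j)}v(x_{j+1})\ge0\quad\text{for all }j. \tag{13}$$
Put $n=|v|^2$ and $e^{i\phi_j}=v(x_j)/y(x_j)$. By (5) and (13), $\phi_{j+1}-\phi_j=\varphi_j$ modulo $2\pi$. On the $j$th gap define
$$y=\operatorname{Re}(e^{-i\phi_j}v)+t_j\operatorname{Im}(e^{-i\phi_j}v).$$
This function has the chosen endpoint values and satisfies $|y|\le\sqrt2M$. Since $\operatorname{Im}(e^{-i\phi_j}v)=Jp_j$, formula (12) holds. Hence (10) and (11) hold.

On a long gap to which Lemma 3 applies, (9) turns (10) into
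$$r=-2Jt_jD(x,x). \tag{14}$$

*Step 2: every state is close to a real one.* Let $v$ have current $J$. Use its own marking, and choose the signs successively so that (13) holds. By Lemma 3(a), $r=O(J^2)$ on short gaps. By (14), $r=O(J)$ on long gaps. Also $\lambda_j=O(J)$. Thus
$$\mathcal E(y)=-Gry-\sum_j\lambda_j\delta_{x_j}$$
has $\|\cdot\|_*$-norm $O(J)$. Lemma 2(b) gives a real state $u$ with $\|u-y\|\le C|J|$, and so $\||v|^2-u^2\|\le C|J|$. The gaps of $v$ are passages of $u$, and $u(x_j)$ has the sign of $y(x_j)$.

*Step 3: the necessary condition.* Suppose $v$ has current $J$ and satisfies (6). Since $v$ has a marking, $u$ does not tend to zero at either end.

On a passage of $u$ of length at most $L_0$ we have $JI_u=O(J)$. On a longer passage, take the triple $(\pm|v(a)|,\pm|v(b)|,|v|^2)$ with the signs of $u(a),u(b)$. It lies within $C|J|^{3/4}$ of $(u(a),u(b),u^2)$. By (5) it has $|JI|\le1$, so (9) gives $b-a\le C\log(1/|J|)$. Therefore
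$$\big|\log|I_u/I|\big|\le C|J|^{3/4}\log(1/|J|)\le\eta/2.$$
It follows that $|J|R(u)\le1+\eta$.

*Step 4: existence.* Let $|J|R(u)\le1-\eta$. Take any marking whose gaps are passages of $u$, for instance that of $u$. By (9), all passages of $u$ have length $O(\log(1/|J|))$.

Let $\mathcal B$ be the set of pairs of continuous functions $(w,r)$ with $\|w\|,\|r\|\le|J|^{2/3}$. Put $y=u+w$ and $n=y^2+r$. By Lemma 3, every triple within $C|J|^{2/3}$ of that of $u$, on any passage of $u$, satisfies
$$|JI|\le1-\eta/2. \tag{15}$$
Define $\hat r$ by the formula for $r$ in (10), and put
$$\hat w=-L_u^{-1}\Big[G(3uw^2+w^3+\hat ry)+\sum_j\lambda_j\delta_{x_j}\Big].$$
The fixed points of $(w,r)\mapsto(\hat w,\hat r)$ are exactly the solutions of (10), (11) in $\mathcal B$.

On $\mathcal B$ we have $\|\hat r\|,\|\hat w\|\le C|J|$. By (15), the derivative of $t_j$ with respect to $JI_j$ is $O(\eta^{-1/2})$. By Lemma 3, $JI_j$ has Lipschitz constant $O(\log(1/|J|))$. Using (14) on long gaps and Lemma 3(a) on short ones, we see that $\hat r$ and $\lambda_j$ have Lipschitz constant $O(|J|^{3/4}\log(1/|J|))$. The remaining terms of $\hat w$ contribute $O(|J|^{2/3})$. So the map is a contraction of $\mathcal B$. Its fixed point gives a state $v$ with $\||v|^2-u^2\|\le C|J|$.

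To check the sign condition, replace $J$ by $sJ$, $0\le s\le1$, in the map, keeping $\mathcal B$ fixed. These maps are uniform contractions. With $\phi_0=0$, the resulting states $v_s$ depend continuously on $s$, and $v_0=u$. On any passage of $u$, (5) and (15) give
$$|\operatorname{Im}\overline{v_s(a)}v_s(b)|<|v_s(a)v_s(b)|.$$
So the real part never vanishes and keeps the sign of $u(a)u(b)$. Hence $v$ follows $u$.

*Step 5: uniqueness.* Take a marking whose gaps are passages of a real state $u$. Let $v$ have current $J$ and satisfy (6), and let (13) hold with the signs of $u(x_j)$. We claim that the function $y$ of Step 1 satisfies
$$\|y-u\|\le C|J|^{3/4}. \tag{16}$$

On each gap,
$$(-\partial_x^2+U+Gu^2)(y-u)=G(u^2-|v|^2)y,$$
and the endpoint values of $y-u$ are $O(|J|^{3/4})$. On long gaps, (16) follows from Lemma 3(b,c).

For a short gap, note that $\rho=|v|$ solves $\rho''=(U+G\rho^2)\rho+J^2/\rho^3$. On a neighborhood of $x_j$ of fixed size, both $\rho-|u|$ and its second derivative are $O(|J|^{3/4})$. Hence so is its first derivative. Since $\rho\rho'(x_j)=y(x_j)y'(x_j+)-Jt_j$, the Cauchy data of $y-u$ at $x_j$ are $O(|J|^{3/4})$. Gronwall's inequality completes the proof of (16).

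If $|J|R(u)\le1-\eta$, then (6) and (16) place $(y-u,|v|^2-y^2)$ in $\mathcal B$. So $v$ is, up to a phase, the state constructed in Step 4 for this marking. In particular, $v$ follows $u$.

*Step 6: conclusion.* Steps 3–5, with the marking of $u$, prove (i). Steps 2, 3 and 5, with the marking of $v$, prove the first two claims of (ii).

Suppose $v$ follows both $u_1$ and $u_2$. The gaps of $v$ are passages of both, so $u_1(x_j)u_2(x_j)$ has a constant sign. Replacing $u_2$ by $-u_2$ if necessary, we may take it positive. Then (16) holds for $u_1$ and $u_2$ with the same $y$. Lemma 2(b) gives $u_1=u_2$.

For noncritical $J$, parts (i) and (ii) give the bijection in (iii). To prove continuity, let $v_k$ follow $u_k$, with $v_k\to v$ and $u_k\to u$. Then (6) holds in the limit. By Step 3 and noncriticality, $|J|R(u)\le1-\eta$. Each gap of $u$ is a passage of $u_k$ for large $k$, so (13) holds in the limit. By Step 5, $v$ follows $u$. A continuous bijection from a compact space onto a Hausdorff space is a homeomorphism. $\square$

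## IV. VERIFICATION OF THE HYPOTHESIS

We first recall the conditions checked in Ref. [2]. There, for every phase, the common domain of the Poincaré map and its inverse is a finite union of islands. Each island has a type $s=+1$ or $s=-1$, according to whether its $\alpha$-boundaries increase or decrease. Let $(a_{mn})$ be the linearized map at a point that is sent from island $i$ to island $j$. Condition (H-1) of Ref. [2] says that all entries of
$$\operatorname{diag}(1,s_j)\,(a_{mn})\operatorname{diag}(1,s_i)$$
have the same strict sign. Condition (H-2) says that $|a_{11}|\ge\rho_h>1$.

**Proposition 1.** These conditions imply Hypothesis 1.

**Proof.** The orbit of a real state stays in the islands. Follow a solution $w$ of the linearized equation along it, in the coordinates $(w,sw')$. If the product of the coordinates is nonnegative, it stays so under forward iteration, and the first coordinate grows by a factor of at least $\rho_h$ at each step. An initial zero in the first coordinate disappears after one step. If the product is negative, use the inverse matrix, noting that $\det(a_{mn})=1$. The product stays negative under backward iteration, and the second coordinate grows by a factor of at least $\rho_h$. Since $U$ is bounded, in both cases $w$ is unbounded unless it is zero. $\square$

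Theorem 1 therefore applies to Example 1 of Ref. [2], provided the numerical check reported there is accepted.

**Proposition 2.** Fix $\theta$. The set of $(\mu,A_1,A_2,A_3)$ for which Eq. (2), taken with all phases, satisfies Hypothesis 1 is open. For each $\delta$, the spaces of real states at two points of one connected component are homeomorphic.

**Proof.** Fix a point of this set, and choose $M$ valid in a neighborhood of it. A real state at nearby parameters has a small residual $\mathcal E$ at the fixed point, and conversely. Lemma 2(a) and the Neumann series invert all the corresponding linearizations, with uniform bounds. This proves Hypothesis 1 at nearby parameters. The contraction in Lemma 2(b) then pairs each real state of either equation with exactly one nearby state of the other. This bijection between compact spaces has a closed graph, so it is a homeomorphism. $\square$

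A coding of the real states thus persists until a degenerate state appears.

## V. EXAMPLE: THE DEEP BICHROMATIC LATTICE

**Theorem 2.** Fix $\theta$, $|A_3|<1$ and $\xi\in(0,1)$. There are $A_*$ and $C$ such that the following holds for Eq. (2), for every $\delta$, whenever $A_1\ge A_*$ and
$$\left|\frac{\mu+A_1}{\sqrt{2A_1}}-2\right|+\frac{|A_2|}{\sqrt{2A_1}}\le1-\xi. \tag{17}$$

(a) Hypothesis 1 holds, and the space of real states is homeomorphic to $\{-1,0,1\}^{\mathbb Z}$. The symbol $c_k$ is $0$ if the well at $x=k\pi$ is nearly empty, and is otherwise the sign of the state there.

(b) Suppose $\theta$ is Diophantine: for some $c_0,\tau>0$, $|j\theta-k|\ge c_0|j|^{-\tau}$ for all integers $j\ne0$ and $k$. Then there is $\gamma\ge\sqrt{A_1/2}$, independent of $\delta$, with the following properties. No state has $\log(1/|J|)\le\gamma-C\log A_1$. If $m\ge1$ is an integer and
$$m\gamma+C\log A_1\le\log\frac1{|J|}\le(m+1)\gamma-C\log A_1, \tag{18}$$
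then the space of all states with current $J$, modulo phase, is homeomorphic to the space of sequences in $\{-1,0,1\}^{\mathbb Z}$ without $m$ consecutive zeros, modulo overall sign.

**Remark.** The number $\gamma$ is the Lyapunov exponent per period of the linear equation. The omitted windows occupy a fraction $O(A_1^{-1/2}\log A_1)$ of the $\log|J|$ axis. Part (a) is an anti-integrable argument in the manner of Refs. [3,4]. The main content is part (b).

**Proof.** Put
$$\varepsilon=(2A_1)^{-1/4},\qquad\nu=\varepsilon^2(\mu+A_1),\qquad\alpha=\varepsilon^2A_2.$$
Let $x=\varepsilon z$ and multiply the solution by $\varepsilon$. This multiplies $J$ by $\varepsilon^3$, a change absorbed by the terms $C\log A_1$. We obtain Eq. (1) with
$$U_\delta(z)=\varepsilon^{-2}\sin^2(\varepsilon z)-\nu-\alpha\cos(2\theta\varepsilon z+\delta).$$
The wells are centered at $z_k=k\ell$, where $\ell=\pi/\varepsilon$. We have $U>1$ at distance at least $\pi$ from the centers.

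As $\varepsilon\to0$, the coefficients near $z_k$ approach the harmonic well $(z^2-\nu_k,g_k)$, where
$$\nu_k=\nu+\alpha\cos(\delta+2\pi\theta k),\qquad g_k=1-A_3\cos(\delta+2\pi\theta k).$$
By (17), $|\nu_k-2|\le1-\xi$. Let $\mathcal K$ consist of all translates of the lattices with $\varepsilon\le\varepsilon_0$ that satisfy (17), and of the wells $(z^2-\nu',g)$ with $|\nu'-2|\le1-\xi$ and $|g-1|\le|A_3|$. This family is admissible.

*Step 1: one well.* By (3), the states of a harmonic well and the bounded solutions of their linearizations decay. A nonzero real state $u$ is an eigenfunction of $-\partial_z^2+z^2+gu^2$ with eigenvalue $\nu'<3$. The second eigenvalue is at least 3, so $u$ is the ground state and has no zeros.

Since $\nu'>1$, minimizing the energy gives a positive state $\Phi$. It is unique. Indeed, for two positive states, $u_1'u_2-u_1u_2'$ would increase strictly on a component of $\{u_1>u_2\}$, from a nonnegative value to a nonpositive one.

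The states $\pm\Phi$ are nondegenerate because $L_\Phi>-\partial_z^2+z^2-\nu'+g\Phi^2\ge0$. The zero state is nondegenerate because $\nu'$ is not an odd integer. By Lemma 2(b), applied to the family of wells, $\Phi$ depends continuously on $(\nu',g)$.

*Step 2: real states.* Suppose Hypothesis 1 fails along a sequence $\varepsilon\to0$. Normalize $\|w\|=1$. By (3), $|w|\ge1/3$ at some point where $U\le1$. Translating and passing to the limit gives a degenerate state of a harmonic well, which is impossible. So $\mathcal K$ satisfies Hypothesis 1 for small $\varepsilon_0$. Fix such an $\varepsilon_0$. All constants of Sec. III are now independent of $\varepsilon$.

Let $\chi$ be a smooth cutoff equal to 1 on $[-1,1]$ and supported in $[-2,2]$. Let $\Phi_k$ be the positive state of the $k$th well. For a sequence $\mathbf c=(c_k)$ put
$$y_{\mathbf c}(z)=\sum_kc_k\,\chi\big(\varepsilon^{1/4}(z-z_k)\big)\,\Phi_k(z-z_k).$$
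On the support of each term, the coefficients differ from the harmonic ones by $O(\varepsilon^{3/4})$. Also, $\Phi_k$ and $\Phi_k'$ decay exponentially. So $\|\mathcal E(y_{\mathbf c})\|_*\to0$ uniformly, and Lemma 2(b) gives a real state $u_{\mathbf c}$ with $\|u_{\mathbf c}-y_{\mathbf c}\|=o(1)$. Different sequences give different states.

Conversely, let $u$ be any real state. By compactness and Step 1, it is within $o(1)$ of $0$ or $\pm\Phi_k$ on any fixed neighborhood of $z_k$, uniformly in $k$ and $u$. Together with Lemma 1, this gives $\|u-y_{\mathbf c}\|=o(1)$ for some $\mathbf c$. By Lemma 2(b), $u=u_{\mathbf c}$. Each symbol is a continuous function of $u$, so compactness proves (a).

*Step 3: a variation formula.* Let a small real $h$ depend smoothly on a parameter, and denote the parameter derivative by a dot. If $d(a),d(b)$ are bounded, then
$$\dot S_h(a,b)=\int_a^b\Gamma(z,z)\dot h\,dz+O(\|\dot h\|). \tag{19}$$
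This is a finite-interval form of a formula of Johnson and Moser [10].

To prove it, write $\dot\Psi_+=A\Psi_++B\Psi_-$. Variation of constants gives $A'=-\psi_+\psi_-\dot h$. Since $\dot\psi_+$ is bounded at $+\infty$, it also gives $B(z)=-\int_z^\infty\psi_+^2\dot h$. The parameter derivative of $\log|\Psi_+|$ differs from $A$ by at most $|B||\Psi_-|/|\Psi_+|\le|B||\Psi_-|^2$. By (8), this is $O(\|\dot h\|)$ at $a$ and $b$, which proves (19).

*Step 4: transmission through $m$ periods.* Let $T_m(\delta)=S_0(0,m\ell)$ for the potential $U_\delta$. Then
$$T_m(\delta)=\sum_{k=0}^{m-1}T_1(\delta+2\pi\theta k).$$
Let $\gamma$ be the mean of $T_1$ over $\delta$. By (19),
$$T_m'(\delta)=\sum_{k=0}^{m-1}f(\delta+2\pi\theta k)+O(1),\qquad f(\delta)=\int_0^\ell\Gamma_\delta(z,z)\,\partial_\delta U_\delta\,dz.$$
The left side has mean zero for every $m$, so $f$ has mean zero.

By the Neumann series, $\Gamma_\delta$ is holomorphic and bounded in a strip $|\operatorname{Im}\delta|\le s$, with $s$ independent of $\varepsilon$. Let $z$ lie at a large distance $r$ from the centers. On $[z-r/2,z+r/2]$ we have $U_{\operatorname{Re}\delta}\ge r^2/16$. Apply (3) there to $\Gamma_\delta(\cdot,z)$, treating $(U_\delta-U_{\operatorname{Re}\delta})\Gamma_\delta$ as part of the source. This gives $|\Gamma_\delta(z,z)|\le C/r$. Hence $|f|\le C\log\ell$ in the strip, and its Fourier coefficients satisfy $|\hat f_j|\le Ce^{-s|j|}\log\ell$. By the Diophantine condition,
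$$|T_m'|\le C+\sum_{j\ne0}\frac{|\hat f_j|}{|\sin\pi j\theta|}\le C\log\ell.$$
Therefore
$$|T_m(\delta)-m\gamma|\le C\log\ell\qquad\text{for all }m\text{ and }\delta. \tag{20}$$

To bound $\gamma$ from below, let $w''=U_\delta w$ with $w(\pi)=1$ and $w'(\pi)=0$. This solution increases up to $z=\ell-\pi$. On the middle third of $[0,\ell]$ we have $U_\delta\ge1/(4\varepsilon^2)$, so $w(\ell-\pi)\ge\cosh(\pi/(6\varepsilon^2))$. Expanding $w$ in $\psi_\pm$ and using (8) gives $w(\ell-\pi)\le Ce^{T_1}+C$. Thus, for small $\varepsilon$,
$$\gamma\ge\frac{\pi}{6\varepsilon^2}-C\ge\frac1{2\varepsilon^2}=\sqrt{A_1/2}.$$

*Step 5: the resistance of a code.* Choose $\sigma$ so small that $\Phi(0)>4\sigma$ for all harmonic wells in $\mathcal K$. For small $\varepsilon$, we have $|u_{\mathbf c}|>2\sigma$ at the occupied centers, and $|u_{\mathbf c}|<\sigma/2$ outside bounded neighborhoods of them. So a passage either has bounded length, in which case $I_u=O(1)$, or joins the neighborhoods of two consecutive occupied centers $z_k$ and $z_{k+m}$. Every such pair is joined by a passage.

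On a passage of the second kind, Lemma 3(c) gives $\log|I_u|=S_h(a,b)+O(1)$. It also shows that $h=Gu_{\mathbf c}^2\mathbf 1_{[a,b]}$ has bounded $L^1$ norm. Integrating (19) along the segment from $0$ to $h$ gives $S_h=S_0+O(1)$. Moving $a,b$ to the centers costs another $O(1)$. Hence
$$\log|I_u|=T_m(\delta+2\pi\theta k)+O(1).$$

Let $m(\mathbf c)$ be the supremum of the distances between consecutive nonzero symbols. Set $m(\mathbf c)=\infty$ if $\mathbf c$ has an infinite run of zeros. By (20),
$$\log R(u_{\mathbf c})=m(\mathbf c)\gamma+O(\log\ell), \tag{21}$$
with both sides infinite together.

*Step 6: all currents are small.* Near the middle of a barrier, Lemma 1 gives $|v|\le Ce^{-\ell/2}$, and the equation gives $|v'|\le C\varepsilon^{-2}e^{-\ell/2}$. So for small $\varepsilon$ every state has $|J|\le J_0$. If $J\ne0$, Theorem 1(ii) and (21) give $\log(1/|J|)\ge\gamma-O(\log\ell)$. This is the first claim of (b).

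Now assume (18) with $C$ large. Then $|J|\le J_0$. By (21), $|J|R(u_{\mathbf c})\le1/2$ if $m(\mathbf c)\le m$, and $|J|R(u_{\mathbf c})\ge2$ otherwise. So $J$ is noncritical, and Theorem 1(iii) completes the proof. $\square$

## VI. ALTERNATIVE INTERPRETATION OF THE CODING

The results can be read as a description of a chain of Josephson junctions. Each passage is a junction with critical current close to $1/|I_u|$, and (5) is its current–phase relation. Below the critical current this relation allows two phase differences, $\varphi$ and $\pi-\varphi$. They are recorded by the relative sign of the neighboring nonzero symbols. The whole chain conducts when its weakest junction does.

The number of words of length $N$ without $m$ consecutive zeros grows like $\beta_m^N$, where
$$\beta_m^m=2(\beta_m^{m-1}+\dots+\beta_m+1).$$
As the current decreases, the entropy per well of the set of codes climbs the staircase $\log2,\ \log(1+\sqrt3),\dots$ towards the value $\log3$ of the real states.

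## VII. CONCLUSION

We have shown that nondegeneracy of the real states determines the complex states with small current, through the selection rule $|J|R(u)<1$. This holds in particular under the conditions of Ref. [2]. For deep bichromatic lattices, the real states and the complex states with currents in the ranges (18) are described completely, without computation.

Two limitations remain. First, the depth $A_*$ is not explicit, so the hypothesis at the parameters of Example 1 of Ref. [2] still rests on the numerical evidence given there. Second, at critical currents Theorem 1 decides every real state except those whose resistance is within a relative distance $|J|^{1/2}$ of $1/|J|$. Some exceptional currents are unavoidable, because the set of allowed codes changes between consecutive ranges (18). We have not described the bifurcations that occur there.
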